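# Quasi-convex null sequences: the classification of divisibility chains, and a selection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which divisibility chains are quasi-convex in the circle, in the reals, and in every group of adic integers. We then drop divisibility: every sequence of positive reals with $x_n\ge 7x_{n+1}$ is quasi-convex. Finally, we characterize the Hausdorff abelian groups that contain a non-trivial quasi-convex null sequence, solving two problems of Dikranjan and Lukács.

## 1. Introduction

Let $G$ be an abelian topological group, let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathbb T_+$ be the image of $[-\frac14,\frac14]$ in $\mathbb T$. The *polar* $E^\triangleright$ of $E\subseteq G$ is the set of continuous characters mapping $E$ into $\mathbb T_+$. The *quasi-convex hull* of $E$ is
$$Q(E)=\{x\in G:\chi(x)\in\mathbb T_+\text{ for all }\chi\in E^\triangleright\}.$$
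A sequence $(x_n)$ is *quasi-convex* if $E=\{0\}\cup\{\pm x_n\}$ satisfies $Q(E)=E$. It is *non-trivial* if $E$ is infinite. The group $G$ is *MAP* if its characters separate points. We write $G[p]=\{x:px=0\}$.

### Previous results

Let $(a_n)$ be an increasing sequence of non-negative integers, with gaps $g_n=a_{n+1}-a_n$.

* Dikranjan and de Leo [1] gave sufficient conditions for quasi-convexity of $(2^{-a_n-1})$ in $\mathbb T$ and $\mathbb R$, and of $(2^{a_n})$ in the $2$-adic integers $\mathbb J_2$.
* Dikranjan and Lukács [2, Theorems A–D] characterized quasi-convexity of $(2^{-a_n-1})$ in $\mathbb T$ and $\mathbb R$, of $(3^{-a_n-1})$ in $\mathbb T$, and of $(3^{a_n})$ in $\mathbb J_3$. For general divisibility chains they gave some necessary conditions.
* For primes $p\ge5$, they showed that $(p^{-a_n-1})$ in $\mathbb T$ and $(p^{a_n})$ in $\mathbb J_p$ are always quasi-convex [3].
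* In [4] they proved that $(1/(q_0\cdots q_n))$ is quasi-convex in $\mathbb T$ when all $q_n$ are integers $\ge8$. They stated, without proof, that $q_n\ge5$ suffices.
* A locally compact [3], bounded precompact, minimal or $\omega$-bounded [4] abelian group has no non-trivial quasi-convex null sequence exactly when $G[2]$ or $G[3]$ is sequentially open. Whether this holds for all (locally) precompact groups is the second problem of [4]. Whether infinite cyclic subgroups of $\mathbb T$ contain such sequences is Problem III of [3].

These are the strongest results known to me.

### New results

A *chain* is a family $(x_n)_{n\in I}$, with integer ratios $q_n\ge2$, of one of the following three types.

* **(T)** $G=\mathbb T$, $I=\{0,1,\dots\}$ and $x_n=1/(q_0\cdots q_n)$. We assume $q_0\ge4$, which is necessary for quasi-convexity [2, Theorem 2.7].
* **(R)** $G=\mathbb R$, $I=\{0,1,\dots\}$ and $x_n=x_0/(q_1\cdots q_n)$. We rescale so that $x_0=\frac14$, and set $q_0=4$.
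* **(Δ)** $G=\varprojlim\mathbb Z/d_k\mathbb Z$, where $1=d_0<d_1<\cdots$ and $d_k\mid d_{k+1}$. Here $I=\{0,-1,-2,\dots\}$, $x_{-k}=d_k$ and $q_{-k}=d_{k+1}/d_k$.

In each case $q_nx_n=x_{n-1}$ whenever $n-1,n\in I$. Requiring $d_0=1$ loses nothing, because hulls are unchanged on passing to a closed subgroup of a compact abelian group.

Call $n\in I$ **full** if there is $l\le n$ in $I$ such that $4\mid q_l$ and $q_{l+1},\dots,q_n$ are all odd. Put $\bar q_n=4\lfloor q_n/4\rfloor$ and define
$$
M_n=\begin{cases}1&\text{if $n$ is full,}\\[2pt] \dfrac{\bar q_n+M_{n-1}}{q_n}&\text{otherwise,}\end{cases}
\qquad
N_n=\begin{cases}1&\text{if }4\mid q_n,\\[2pt] \dfrac{\bar q_n+N_{n-1}}{q_n}&\text{otherwise.}\end{cases}
$$
In case (T), start from $M_{-1}=0$. In case (Δ), take the unique bounded solution $(M_n)$. The number $N_n$ is used only when $4\mid q_l$ for some $l\le n$.

**Theorem A.** *For a chain of any of the three types, with $E=\{0\}\cup\{\pm x_n:n\in I\}$, the following are equivalent.*

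**(a)** *$E$ is quasi-convex.*

**(b)** *$Q(E)\cap(E+E)=E$.*

**(c)** *The following two conditions hold.*

* **(c1)** *At most one ratio equals $2$, and every $n$ with $q_n=3$ is full.*
* **(c2)** *For all $i<j$ in $I$ with $i$ not full, and $P=q_{i+1}\cdots q_j$,*
$$
\begin{array}{ll}
M_i>2/3&\text{if }P=2,\\[2pt]
M_i+M_j-2M_i/P>1&\text{if $P>2$ and $4$ divides none of }q_{i+1},\dots,q_j,\\[2pt]
M_i+N_j-(Z_i-M_i)/P>1&\text{if $4$ divides one of }q_{i+1},\dots,q_j.
\end{array}
$$
*Here $Z_i=8$ if $q_{i+1}=2$, and $Z_i=4$ otherwise.*

Theorem A contains all the results on chains listed above, including the bound $5$ announced in [4]. Section 4 derives them, together with a characterization for $\mathbb J_2$ and some new obstructions.

**Theorem B.** *Let $x_n$ be positive reals with $x_n\ge7x_{n+1}$ for all $n\ge0$. Then $(x_n)$ is quasi-convex in $\mathbb R$. If $x_0\le\frac1{10}$, its image is quasi-convex in $\mathbb T$.*

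The constant $7$ cannot be replaced by $4$ (Section 4). I do not determine the optimal constant.

**Theorem C.** *Let $G$ be a Hausdorff abelian topological group.*

1. *Suppose $G$ is MAP, every $x_k$ has order at least $4$ (possibly infinite), and $\chi(x_k)\to0$ for every character $\chi$. Then $(x_k)$ has a non-trivial quasi-convex subsequence.*
2. *$G$ contains a non-trivial quasi-convex null sequence if and only if $G$ is MAP and neither $G[2]$ nor $G[3]$ is sequentially open.*

Locally precompact abelian groups are MAP, and infinite cyclic subgroups of $\mathbb T$ are metrizable, non-discrete and torsion-free. So part 2 answers both problems above affirmatively.

### Conventions

From now on we multiply characters by $4$, so that they take values in $\mathbb R/4\mathbb Z$. Let $\|s\|$ be the distance from $s$ to $4\mathbb Z$. Then $\chi\in E^\triangleright$ means that $\|\chi\|\le1$ on $E$. We use three standard facts, in which $K$ is a positive integer.

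**(F1)** If $\|ks\|\le1$ for $k=1,\dots,K$, then $\|s\|\le1/K$. Otherwise the first multiple of $\|s\|$ exceeding $1$ would lie in $(1,2]$.

**(F2)** If $\|\chi\|\le1/K$ on $E$, then $\|\chi\|\le1/K$ on $Q(E)$. This follows from (F1).

**(F3)** If $Y\subseteq(-\frac12,\frac12)$ is compact and its image in $\mathbb T$ is quasi-convex, then $Y$ is quasi-convex in $\mathbb R$ [2, Theorem 2.5].

## 2. The polar of a chain

In formulas we regard the $x_n$ as positive rationals. In case (T) we put $x_{-1}=1$.

A **path** ending at $r\in I$ is a family $(u_n)_{n\in I,\,n\le r}$ of numbers in $[-1,1]$ with
$$q_nu_n\equiv u_{n-1}\pmod 4,$$
subject to an initial condition:

* in case (T), $u_{-1}=0$;
* in case (R), $u_0$ is arbitrary, and no congruence is imposed at $n=0$;
* in case (Δ), $u_n=0$ for all sufficiently negative $n$.

The values $\chi(x_n)$, $n\le r$, of any $\chi\in E^\triangleright$ form a path. Conversely, a path $u$ ending at $r$ defines the character
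$$\chi_u(x)=u_r\,x/x_r \pmod 4 .$$
In case (T) it is well defined because $q_0\cdots q_ru_r\equiv0 \pmod 4$. In case (Δ) the formula is read on $\mathbb Z$; it vanishes on some $d_k\mathbb Z$, so it extends continuously. We have $\chi_u(x_n)=u_n$ for $n\le r$, and $\chi_u(x_n)=u_r/(q_{r+1}\cdots q_n)$ for $n>r$. Hence $\chi_u\in E^\triangleright$.

The negative of a path is a path. The following rules for continuing a path are immediate from the congruence.

**(P1)** *Division*, $u_n=u_{n-1}/q_n$, is always permitted. If $q_n=2$, it is the only choice.

**(P2)** Suppose $u_{n-1}\ne0$ and $q_n\ge4$, or $|u_{n-1}|=1$ and $q_n=3$. Then $u_n=(u_{n-1}-4\operatorname{sgn}u_{n-1})/q_n$ is permitted. Together with (P1), this lets us make $u_n$ non-zero of either sign.

**(P3)** If $4\nmid q_n$, both values $u_n=(u_{n-1}\pm\bar q_n)/q_n$ are permitted. The plus sign gives the largest permitted value, unless $u_n=1$ is permitted.

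**Lemma 1.** *A path with $|u_n|=1$ exists if and only if $n$ is full. If $n$ is full, with $l$ as in the definition, such a path can be chosen to vanish before $l$. For every $n$, the supremum of $|u_n|$ over all paths is $M_n$.*

*Proof.* Let $n$ be full. Take $u_m=0$ for $m<l$ and $u_l=1$. For $l<m\le n$, solve the congruence with $u_m=\pm1$, which is possible because $q_m$ is odd.

Conversely, $|u_n|=1$ is impossible if $q_n\equiv2\pmod4$, and it forces $|u_{n-1}|=1$ if $q_n$ is odd. Going backwards, we must therefore reach a ratio divisible by $4$, by the initial condition or, in case (R), because $q_0=4$. So $n$ is full.

By this and (P3), the suprema satisfy the recursion defining $M_n$. In case (Δ) the bounded solution is unique, since the difference of two solutions at $n$ is at most half their difference at $n-1$. ∎

Condition (c1) has the following consequences, whenever the indices lie in $I$:
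$$n\text{ not full}\ \Rightarrow\ q_{n+1}\ne3,\qquad\qquad q_n=2\ \Rightarrow\ q_{n+1}\ge4, \tag{1}$$
$$M_n\ge\tfrac47\ \text{ if }q_n\ne2,\qquad\qquad M_n>0\ \text{ for all }n. \tag{2}$$

Call a triple $(i,j,\varepsilon)$, with $i<j$ in $I$ and $\varepsilon=\pm1$, *exceptional* if $j=i+1$, $q_j=2$ and $\varepsilon=-1$. Consider the condition:

**(H)** For every non-exceptional triple, some path satisfies $u_i+\varepsilon u_j>1$.

**Lemma 2.** *Condition (b) implies (c1) and (H).*

*Proof.* Whether an element of $E+E$ lies in $E$ can be tested in $\mathbb Q$. In case (T) this holds because $x_0\le\frac14$.

We have $2x_n\in E$ only if $q_n=2$. For $i<j$,
$$x_i<x_i+x_j<2x_i,\qquad x_{i+1}\le x_i/2\le x_i-x_j<x_i .$$
Thus $x_i+\varepsilon x_j\in E$ only for exceptional triples. For any other triple, (b) gives a path with $|u_i+\varepsilon u_j|>1$. Changing its sign if necessary gives (H).

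If $q_i=q_j=2$ with $i<j$, then $|u_i|,|u_j|\le\frac12$ on all paths, contradicting (H). If $q_n=3$ and $n$ is not full, then $M_n\le\frac13$. So $2x_n\in Q(E)\setminus E$, contradicting (b). ∎

**Lemma 3.** *If (c1) holds, then (H) is equivalent to (c2).*

*Proof.* Suppose first that $i$ is full, and take a path with $u_i=1$. It is enough to continue it so that $\varepsilon u_j>0$. For $\varepsilon=1$, use division. For $\varepsilon=-1$, change sign once by (P2) and divide elsewhere. The change is made at $i+1$ if $q_{i+1}\ge3$, and at $i+2$ if $q_{i+1}=2$, using (1). This handles all non-exceptional triples with $i$ full.

Now suppose $i$ is not full. A path with $u_i+\varepsilon u_j>1$ has $w:=u_i\in(0,1)$. The attainable values of $w$ have supremum $M_i>0$.

Put $P_n=q_{i+1}\cdots q_n$, with $P_i=1$ and $P=P_j$. For $v=\pm w$, let $h_n(v)$ be the largest value of $u_n$ among continuations from $u_i=v$. By symmetry, the largest value of $u_i+\varepsilon u_j$ given $u_i=w$ is
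$$w+h_j(\varepsilon w).$$
Since $v$ is not an integer, no later $u_n$ is an integer. So (P3) gives
$$h_n(v)=\frac{\bar q_n+h_{n-1}(v)}{q_n}\qquad\text{if }4\nmid q_n. \tag{3}$$

*Case 1: $4$ divides none of $q_{i+1},\dots,q_j$.* Then none of $i,\dots,j$ is full. Comparing (3) with the recursion for $M_n$ gives
$$h_j(v)=M_j-(M_i-v)/P.$$
The function $w+h_j(\varepsilon w)$ is increasing and affine. Its supremum is therefore $M_i+M_j$ for $\varepsilon=1$, and $M_i+M_j-2M_i/P$ for $\varepsilon=-1$.

If $P=2$, only $\varepsilon=1$ is required and $M_j=M_i/2$, which gives the first line of (c2). If $P>2$, the sign $\varepsilon=-1$ gives the stronger condition, which is the second line.

*Case 2: $l$ is the last index in $(i,j]$ with $4\mid q_l$.* Let $s$ be the first index after $i$ with $q_s\ge4$. By (1), either $s=i+1$, or $q_{i+1}=2$ and $s=i+2$. Hence $Z_i=4P_{s-1}$, and $u_{s-1}=v/P_{s-1}$ is forced. We claim that
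$$h_l(-w)=1-\frac{w}{P_l},\qquad h_l(w)=1-\frac{Z_i-w}{P_l}. \tag{4}$$

The number $(P_l/P_{s-1})(1-u_l)$ is non-negative and congruent to $-v/P_{s-1}$ modulo $4$. This gives "$\le$" in both formulas. The bounds are attained as follows.

* If $v=-w$, divide until $l-1$ and put $u_l=1+u_{l-1}/q_l$.
* If $v=w$ and $s<l$, change sign at $s$ by (P2), divide until $l-1$, and put $u_l=1+u_{l-1}/q_l$.
* If $v=w$ and $s=l$, put $u_l=1+(u_{l-1}-4)/q_l$.

By (3) and (4),
$$h_j(-w)=N_j-\frac wP,\qquad h_j(w)=N_j-\frac{Z_i-w}{P}\le h_j(-w).$$
So $\varepsilon=1$ gives the stronger condition. Taking the supremum over $w$ yields the third line of (c2). ∎

## 3. Proof of Theorem A

As in [1, 2], we expand a point of the hull in digits and exclude a second non-zero digit. What makes this work for arbitrary ratios is Step 2 below, which turns conditions modulo $4$ into real inequalities.

**Proposition 4.** *In cases (T) and (Δ), conditions (c1) and (H) imply $Q(E)=E$.*

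*Proof.* Define characters $\gamma_n(z)=4z/x_{n-1}$ for $n\in I$. In case (Δ), also put $\gamma_1=0$. They separate points and satisfy $\gamma_{n+1}=q_n\gamma_n$.

For a path $u$ ending at $r$, put $k_n=(q_nu_n-u_{n-1})/4\in\mathbb Z$. Only finitely many $k_n$ are non-zero. Since $u_n/x_n-u_{n-1}/x_{n-1}=4k_n/x_{n-1}$, we have
$$\chi_u=\sum_{n\le r}k_n\gamma_n. \tag{5}$$
Fix $x\in Q(E)$.

**Step 1: the digits of $x$.** If $q_n\ge4$, then $\gamma_n\in E^\triangleright$, so $\|\gamma_n(x)\|\le1$.

If $q_n=3$, then $n$ and $n-1$ are full. By Lemma 1, both $\psi(z)=z/x_{n-1}$ and $3\psi(z)=z/x_n$ belong to $E^\triangleright$. Hence $\psi(x)=\pm1$ or $\|\psi(x)\|\le\frac13$. As $\gamma_n=4\psi$, this gives $\|\gamma_n(x)\|\le\frac43$.

For $q_n\ge3$, let $\rho_n\in[-\frac43,\frac43]$ represent $\gamma_n(x)$. In case (Δ) put $\rho_1=0$. If $q_p=2$, take for the moment any real representative $\rho_p$ of $\gamma_p(x)$. Define the integers
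$$c_n=(q_n\rho_n-\rho_{n+1})/4\qquad(n\in I).$$
Adding $4$ to $\rho_p$ changes $(c_{p-1},c_p)$ by $(-1,2)$ and leaves $C=2c_{p-1}+c_p$ fixed. Choose $\rho_p$ so that $c_p=0$ if $C$ is even, and $c_p=\operatorname{sgn}C$ if $C$ is odd. Then
$$|c_p|\le1,\qquad c_{p-1}c_p\ge0. \tag{6}$$
Since $\rho_p=2c_p+\rho_{p+1}/2$, we now have $|\rho_n|<4$ for every $n$.

**Step 2: a real inequality.** For a path $u$ ending at $r$, summation by parts gives
$$\Lambda(u):=\sum_{n\le r}k_n\rho_n=\sum_{n\le r}c_nu_n+\frac{\rho_{r+1}}4\,u_r .$$
We claim that
$$|\Lambda(u)|\le1. \tag{7}$$

We use induction on $\sum|k_n|$. If this sum is zero, then $\Lambda(u)=0$. Otherwise let $n$ be the last index with $k_n\ne0$. By (P1), $q_n\ge3$.

Move $k_n$ one unit towards $0$, keeping the other $k_m$ fixed. The new value of $u_n$ lies between the old one and $u_{n-1}/q_n$, and later values arise by division. So the result is again a path $u'$. By induction,
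$$|\Lambda(u)|\le|\Lambda(u')|+|\rho_n|\le\tfrac73<3.$$
But $\|\Lambda(u)\|=\|\chi_u(x)\|\le1$ by (5). This proves (7).

**Step 3: removing the tail.** Let $S=\{n\in I:c_n\ne0\}$. We claim that
$$\sum_{n\le j}c_nu_n\le1\quad\text{whenever $j\in S$ and $u$ is a path ending at $j$ with $c_ju_j>0$.} \tag{8}$$

If $j=\max S$, then $\rho_{n+1}=q_n\rho_n$ for all $n>j$. This forces $\rho_{j+1}=0$, by boundedness in case (T) and because $\rho_1=0$ in case (Δ). So (8) follows from (7).

Otherwise let $m$ be the next element of $S$. Assume for now that $j$ is not full or that $|u_j|=1$. Then $u$ can be continued to $m$ with $c_mu_m>0$:

* If $q_{j+1}\ne2$, then (P2) applies at $j+1$, by (1) and our assumption. Choose the sign there and divide afterwards.
* If $q_{j+1}=2$ and $m=j+1$, division gives the required sign, by (6).
* If $q_{j+1}=2$ and $m>j+1$, then (P2) applies at $j+2$, by (1).

Since $|\rho_{m+1}|<4$, we have $(c_m+\rho_{m+1}/4)u_m>0$. Applying (7) to the continued path gives the strict inequality
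$$\sum_{n\le j}c_nu_n<1. \tag{9}$$

To finish the proof of (8), we show that a full $j\in S$ must equal $\max S$. Let $l$ witness that $j$ is full, and let $j'$ be the first element of $S\cap[l,j]$. By Lemma 1, some path vanishes before $l$ and has $u_{j'}=\operatorname{sgn}c_{j'}$. For this path,
$$\sum_{n\le j'}c_nu_n=|c_{j'}|\ge1.$$
By (9), $j'$ has no successor in $S$. Hence $j=j'=\max S$.

**Step 4: $S$ has at most one element.** Suppose $S$ is unbounded below. Choose three consecutive elements of $S$, none equal to $\max S$ and none with ratio $2$. By Step 3 they are not full, so their ratios are at least $5$ and are not divisible by $4$.

Take a path that vanishes before the first of them. At each of the three indices use (P3) with the sign of $c_n$, and divide elsewhere. Each of the three then contributes
$$c_nu_n\ge(\bar q_n-1)/q_n\ge\tfrac37.$$
The total is at least $\frac97$, contradicting (8).

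So if $|S|\ge2$, then $S$ has two smallest elements $i<j$. Put $\varepsilon=\operatorname{sgn}(c_ic_j)$. By (6), the triple $(i,j,\varepsilon)$ is not exceptional. By (H), some path has $u_i+\varepsilon u_j>1$, and both summands are then positive. Multiplying this path by $\operatorname{sgn}c_i$ gives $c_ju_j>0$ and $c_iu_i+c_ju_j>1$. This contradicts (8).

**Step 5: conclusion.** If $S=\emptyset$, then all $\rho_n$ vanish, as at the start of Step 3. So $x=0$.

If $S=\{i\}$, then (8) gives $|c_i|M_i\le1$. By (2) and (6), $c_i=\pm1$. Moreover, $\rho_n=0$ for $n>i$, and $\rho_n=4c_i/(q_n\cdots q_i)$ for $n\le i$. Thus $\gamma_n(x)=\gamma_n(c_ix_i)$ for all $n$, and so $x=\pm x_i$. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is trivial. Lemmas 2 and 3 give (b)⇒(c). In cases (T) and (Δ), Lemma 3 and Proposition 4 give (c)⇒(a). In case (R), condition (c) coincides with condition (c) for the image of the chain in $\mathbb T$. That image is therefore quasi-convex, and (F3) gives (a). ∎

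## 4. Consequences of Theorem A

**Corollary 5.** *A chain with all $q_n\ge4$ is quasi-convex if and only if $M_i>\frac45$ whenever $i,i+1\in I$ and $q_{i+1}=4$. In particular, a chain is quasi-convex if all ratios between its consecutive terms are at least $5$.*

*Proof.* Condition (c1) holds, and full indices $i$ impose no further condition. Let $i$ be non-full, so that $M_i\ge\frac47$.

For $j=i+1$, (c2) reads $M_i>4/(q_j+1)$ if $4\mid q_j$, and $M_i>(q_j-\bar q_j)/(q_j-1)$ otherwise. The threshold is $\frac45$ for $q_j=4$, and at most $\frac12$ for $q_j\ge5$.

For $j\ge i+2$ we check (H) directly. Take a path with $u_i>\frac12$. By (P2), we can give $u_{j-1}$ either sign.

* If $4\nmid q_j$, choose $\varepsilon u_{j-1}>0$ and $\varepsilon u_j=(\bar q_j+\varepsilon u_{j-1})/q_j>\frac47$.
* If $4\mid q_j$, choose $\varepsilon u_{j-1}<0$ and $\varepsilon u_j=1+\varepsilon u_{j-1}/q_j\ge\frac34$.

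In both cases $u_i+\varepsilon u_j>1$. ∎

**Powers of 2.** Suppose all ratios are powers of $2$ and (c1) holds. The only possible non-full index $i$ has $q_i=2$ and $M_i=\frac12$. Condition (c2) then says $P>7$ for all $j>i$, that is, $q_{i+1}\ge8$ if $i+1\in I$. This recovers [2, Theorems A and B]. In case (Δ) it gives the following.

**Corollary 6.** *The sequence $(2^{a_n})$ is quasi-convex in $\mathbb J_2$ if and only if at most one gap equals $1$, and $g_{n-1}\ge3$ whenever $n\ge1$ and $g_n=1$.*

**Odd ratios.** In cases (T) and (Δ), if all ratios are odd, then no index is full. By (c1) and Corollary 5, the chain is quasi-convex exactly when no ratio equals $3$. This contains [2, Theorems C and D] and the results of [3] for $p\ge5$.

In case (R), if $q_n$ is odd for all $n\ge1$, then every index is full. So every such chain is quasi-convex in $\mathbb R$, including $(3^{-a_n})$ for every $(a_n)$.

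**Ratios $\ge4$ do not suffice.** Let $4\mid q_0$ and $(q_1,q_2,q_3)=(6,7,4)$, with all later ratios equal to $8$. Then $M_1=\frac56$ and $M_2=\frac{29}{42}<\frac45$. The chain is quasi-convex neither in $\mathbb R$ nor in $\mathbb T$.

**Obstructions can have arbitrarily long range.** In case (T), let $q_0=7$, let $q_j=3$ for a single $j\ge2$, and let all other ratios be $8$. Then $M_0+N_j=\frac47+\frac13<1$, so the chain is not quasi-convex, however large $j$ is. Replacing either the $7$ or the $3$ by $8$ makes it quasi-convex.

## 5. Proof of Theorem B

We use the classical nested-interval method for lacunary sequences. By scaling and (F3), it suffices to treat $\mathbb T$ with $x_0\le\frac1{10}$.

The characters are $z\mapsto tz$ with $t\in4\mathbb Z$. Put $A=[-1,1]+4\mathbb Z$. Such a $t$ lies in $E^\triangleright$ if and only if $tx_n\in A$ for all $n$. We use the following elementary observation.

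**(I)** For $0<\ell\le2$, every closed interval of length $2+2\ell$ contains a closed subinterval of $A$ of length $\ell$.

Call a closed interval $J$ *$n$-good* if $x_nJ$ lies in $A$ and has length at least $\frac25$. Since $7\cdot\frac25=2+2\cdot\frac25$, (I) shows that an $n$-good interval with $n\ge1$ contains an $(n-1)$-good one. A $0$-good interval has length at least $4$, so it meets $4\mathbb Z$. Therefore:

**(II)** If $J$ is $n$-good and $x_mJ\subseteq A$ for all $m>n$, then $J$ meets $E^\triangleright$. The second hypothesis is automatic if $J\subseteq[0,1/x_{n+1}]$.

Suppose that $x\in(0,\frac12]$ represents a point of $Q(E)\setminus E$.

**Step 1: $x$ is close to a term.** Let $[a,a+\frac25]\subseteq[3,5]$. For every $n$, (II) gives $t\in E^\triangleright$ with $tx_n\in[a,a+\frac25]$. So $(x/x_n)[a,a+\frac25]$ is contained in neither $(1,3)$ nor $(5,7)$. Taking $a=3,\ \frac{18}5,\ \frac{23}5$ gives
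$$x/x_n\notin\left(\tfrac5{23},\tfrac{15}{17}\right)\cup\left(\tfrac{25}{23},\tfrac74\right)\qquad\text{for every }n. \tag{10}$$

Apply (F2) to $t=4$ and $K=\lfloor1/(4x_0)\rfloor\ge2$. This gives $x\le1/(4K)<\frac32x_0$. So if $x>x_0$, then $x/x_0\le\frac{25}{23}$ by (10).

Otherwise $x_{n+1}<x<x_n$ for some $n$. Put $\theta=x/x_n$ and $q=x_n/x_{n+1}$. By (10), either $\theta\ge\frac{15}{17}$ or $\theta\le\frac5{23}$.

Suppose $\theta\le\frac5{23}$. When $tx_n\in(1/\theta,\min\{3/\theta,q\})$, we have $tx\in(1,3)$. By (I) and (II), this interval has length at most $\frac{14}5$. Since $2/\theta>\frac{14}5$, it follows that $q\le1/\theta+\frac{14}5$. Hence
$$x/x_{n+1}=q\theta\le\tfrac{37}{23}<\tfrac74,$$
and (10) gives $x/x_{n+1}\le\frac{25}{23}$.

In every case there is an $i$ with
$$x=x_i+y,\qquad 0<|y|\le\tfrac2{17}x_i .$$

**Step 2: making $ty$ large.** We find a closed interval $J$ such that

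* $x_iJ$ has length at least $\frac{22}5$;
* $x_nJ\subseteq A$ for all $n>i$;
* $|y|J$ is contained in $(\frac25,2)$ or in $(2,\frac{18}5)$.

Choose $m\ge i$ with $x_{m+1}\le|y|<x_m$. Put $\eta=|y|/x_m$ and $s=tx_m$, so that $t|y|=s\eta$. The conditions for $n>m$ hold whenever $0\le s\le\max\{7,1/\eta\}$.

If $m=i$, let $s$ range over $[\frac3{7\eta},\frac1\eta]$. This interval has length at least $\frac47\cdot\frac{17}2>\frac{22}5$, so all three requirements hold.

If $m>i$, first restrict $s$ to the following interval $W\subseteq A$.

| Range of $\eta$ | $W$ | $\eta W$ lies in |
|---|---|---|
| $(0,\frac16]$ | a subinterval of $A\cap[\frac3{7\eta},\frac1\eta]$ of length $0.7$ | $(\frac25,2)$ |
| $(\frac16,\frac12]$ | $[3,\,3.7]$ | $(\frac25,2)$ |
| $(\frac12,\frac7{10}]$ | $[4,\,4.7]$ | $(2,\frac{18}5)$ |
| $(\frac7{10},\frac{19}{20}]$ | $[3,\,3.7]$ | $(2,\frac{18}5)$ |
| $(\frac{19}{20},1)$ | $[\frac37,1]$ | $(\frac25,2)$ |

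In the first row, $W$ exists by (I), since $\frac4{7\eta}\ge\frac{24}7>3.4$.

Now pass from level $m$ to level $i$, starting with $J=W/x_m$. If $x_nJ$ has length $0.7$, then $x_{n-1}J$ has length at least $4.9$. If $n-1=i$, we are done. Otherwise, use (I) to shrink $J$ so that $x_{n-1}J\subseteq A$ has length $0.7$, and repeat.

In the last row only the first step differs. There $x_{m-1}J$ has length at least $4>3.4$, which suffices to continue if $m-1>i$. If $m-1=i$, then $x_i/x_m\ge\frac{17}2\eta>8$, so $x_iJ$ has length more than $\frac{32}7>\frac{22}5$.

**Step 3: separation.** There is a sign $\varepsilon$ such that $\varepsilon ty\in(\frac25,2)+4\mathbb Z$ for all $t\in J$. Since $x_iJ$ has length at least $4+\frac25$, it contains a translate of $\varepsilon[\frac35,1]$ by a multiple of $4$. By (II), some $t\in J\cap E^\triangleright$ has $tx_i$ in this translate. Then $\varepsilon tx\in(1,3)+4\mathbb Z$, contradicting $x\in Q(E)$. ∎

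## 6. Proof of Theorem C

The selection is a gliding-hump argument in the spirit of Bessaga and Pełczyński [5]. Step 2 is an approximate form of the argument for products of cyclic groups in [3].

### Part 1

Since $G$ is MAP, the subgroup $\{\chi(x_k):\chi\in\widehat G\}$ of $\mathbb R/4\mathbb Z$ has the same exponent as $\langle x_k\rangle$. It is therefore generated by $4/L$ if $x_k$ has finite order $L$, and it is dense if $x_k$ has infinite order.

Passing to a subsequence, we may assume one of the following.

* **Case 1:** all $x_k$ have the same finite order $L\ge4$.
* **Case 2:** the orders tend to infinity, with infinite orders allowed.

For $n\ge1$ let $\delta_n=2^{-n}/200$, so that $\sum\delta_n=\frac1{200}$. In Case 1 put $L_n=L$ and $K_n=\lfloor L/4\rfloor$. In Case 2 put $L_n=4/\delta_n$ and $K_n=L_n/5$. All the $L_n$ and $K_n$ are integers. Set
$$\eta_n=\delta_n/L_n,\qquad w_n=4K_n/L_n\in[\tfrac47,1].$$
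The $\eta_n$ decrease, and $w_n=\frac45$ in Case 2.

**Step 1: selection.** We choose a subsequence $(y_n)$ and characters $\gamma_n$ such that
$$\|\gamma_n(y_n)-4/L_n\|\le\eta_n,\qquad\|\gamma_n(y_m)\|\le\eta_n\quad(m\ne n). \tag{11}$$

Suppose the choices before $n$ have been made. Every subset of $(\mathbb R/4\mathbb Z)^{n-1}$ is totally bounded. So there is a finite set $F\subseteq\widehat G$ such that every character is within $\eta_n$ of some member of $F$ at all of $y_1,\dots,y_{n-1}$.

Take $y_n$ so far along the sequence that

* $\|\alpha(y_n)\|\le\eta_n/2$ for all $\alpha\in F\cup\{\gamma_1,\dots,\gamma_{n-1}\}$;
* some character $\chi$ satisfies $\|\chi(y_n)-4/L_n\|\le\eta_n/2$.

Put $\gamma_n=\chi-\alpha$, where $\alpha\in F$ approximates $\chi$ as above. This achieves (11).

By (11), the $y_n$ are distinct. In Case 1 all errors in (11) are zero, because they are multiples of $4/L$ and $\eta_n<4/L$.

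Let $E=\{0\}\cup\{\pm y_n\}$. Then
$$a\gamma_i+b\gamma_j\in E^\triangleright\qquad\text{for $i\ne j$ and integers }|a|\le K_i,\ |b|\le K_j. \tag{12}$$
In Case 1 this follows from $w_n\le1$. In Case 2 the values on $E$ have norm at most $\frac45+\delta_i+\delta_j<1$.

**Step 2: approximate coordinates.** Let $x\in Q(E)$. By (12) and (F1), $\gamma_n(x)$ has a real representative $s_n$ with $|s_n|\le1/K_n$. Hence $|L_ns_n|\le4/w_n\le7$.

By (11), $\|L_n\gamma_n\|\le\delta_n$ on $E$. So (F2) gives $\|L_ns_n\|\le\delta_n$. Consequently
$$|s_n-4c_n/L_n|\le\eta_n\qquad\text{for some }c_n\in\{0,\pm1\}.$$

Suppose $c_i,c_j\ne0$ with $i\ne j$. The value of $c_iK_i\gamma_i+c_jK_j\gamma_j$ at $x$ is then within $\delta_i+\delta_j\le\frac1{200}$ of $w_i+w_j\in[\frac87,2]$. Its norm exceeds $1$, contradicting (12).

Thus at most one $c_n$ is non-zero. Put $e=\sum_nc_ny_n\in E$. By (11),
$$\|\gamma_n(x-e)\|\le2\eta_n\qquad\text{for all }n. \tag{13}$$

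**Step 3: $x=e$.** Let $\chi$ be any character. Choose $r$ such that $\|\chi(y_m)\|\le\frac1{200}$ for $m>r$. For $n\le r$, choose an integer $0\le b_n<L_n$ with
$$\|\chi(y_n)-4b_n/L_n\|\le\delta_n.$$
This is possible with zero error in Case 1, and because $4/L_n=\delta_n$ in Case 2.

By (11), the character $\beta=\chi-\sum_{n\le r}b_n\gamma_n$ satisfies
$$\|\beta\|\le\tfrac1{200}+\sum_n\delta_n=\tfrac1{100}\quad\text{on }E.$$
By (F2), the same bound holds at $x$. Together with (13), this gives
$$\|\chi(x-e)\|\le\|\beta(x)\|+\|\beta(e)\|+2\sum_{n\le r}b_n\eta_n\le\tfrac3{100}.$$
This holds for every character, and in particular for all multiples of $\chi$. By (F1), $\chi(x-e)=0$. Since $G$ is MAP, $x=e\in E$. ∎

### Part 2

Suppose $G$ is MAP and neither $G[2]$ nor $G[3]$ is sequentially open. Then there are null sequences $(v_n)$ and $(v_n')$ with $2v_n\ne0$ and $3v_n'\ne0$ for all $n$. If both $v_n$ and $v_n'$ have order less than $4$, their orders are $3$ and $2$, so $v_n+v_n'$ has order $6$. Hence for each $n$ one of $v_n,\ v_n',\ v_n+v_n'$ has order at least $4$. These choices form a null sequence, and Part 1 applies.

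The converse uses the accumulation-point argument of [2, Theorem 2.7]. Let $E$ be the set associated with a non-trivial quasi-convex null sequence. Its unique accumulation point is $0$.

No $z\ne0$ can be annihilated by all of $E^\triangleright$. Otherwise $z+E\subseteq Q(E)=E$, and $z$ would be a second accumulation point. In particular, $G$ is MAP.

An element of $E$ of order $2$ or $3$ would be annihilated by all of $E^\triangleright$, so $E$ contains no such element. Thus infinitely many terms of the null sequence lie outside $G[2]\cup G[3]$, and neither subgroup is sequentially open. ∎

## References

[1] D. Dikranjan and L. de Leo, *Countably infinite quasi-convex sets in some locally compact abelian groups*, Topology Appl. 157 (2010).

[2] D. Dikranjan and G. Lukács, *Quasi-convex sequences in the circle and the 3-adic integers*, arXiv:0811.1966.

[3] D. Dikranjan and G. Lukács, *Locally compact abelian groups admitting non-trivial quasi-convex null sequences*, arXiv:0901.0132.

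[4] D. Dikranjan and G. Lukács, *Compact-like abelian groups without non-trivial quasi-convex null sequences*, arXiv:1007.1927.

[5] C. Bessaga and A. Pełczyński, *On bases and unconditional convergence of series in Banach spaces*, Studia Math. 17 (1958), 151–164.
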